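# The field size of variable-rate network MDS codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guang, Fu and Zhang showed that variable-rate linear network error-correction MDS codes exist over every field larger than a threshold that grows with the network. We prove a threshold independent of the size of the network. With $T$ sinks, min-cuts at most $C$ and minimum distances at most $d$, every field of order $q>T(C^3T)^{d-1}$ suffices. The main tool is a bound of $O(C^3T)$ on the number of coding points in a minimal multicast network.

We also prove superpolynomial lower bounds. Two sinks can force $q\ge 2^{\Omega(\sqrt C)}$, and in characteristic two $O(d)$ sinks can force $q\ge 2^{\Omega(d)}$. Finally, suppose the distances may miss the Singleton bound by $\kappa$, where $\sqrt C\le\kappa+1\le C\le T$. Then the optimal worst-case field size is $T^{\Theta(C/(\kappa+1))}$.

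## 1. Setting and previous results

We use the model of [1]. A network is a finite acyclic multigraph with edge set $E$, unit capacities, a source $s$ without incoming edges, and $T$ sinks without outgoing edges. Let $C_t$ be the min-cut from $s$ to the sink $t$, and let $C=\max_t C_t$.

Fix local encoding coefficients over $\mathbb F_q$ at the internal nodes, called the *internal kernels*. A unit error on an edge $e$ changes the word received at $t$ by an *error vector* $g^t_e\in\mathbb F_q^{\mathrm{In}(t)}$. The *weight* $\mathrm{wt}_t(y)$ is the least number of error vectors whose span contains $y$. Let $F_t$ be the matrix with rows $g_e^t$, $e\in\mathrm{Out}(s)$.

A code of rate $r$ is then given by an $r\times|\mathrm{Out}(s)|$ source matrix $B$. Its distance at $t$ is
$$d_t=\min_{x\ne0}\mathrm{wt}_t(xBF_t).$$
The code is regular (decodable) exactly when every $d_t\ge1$. In that case $d_t$ is the distance used in [1], by Lemma 3 there. The refined Singleton bound [2, 3] states that $d_t\le C_t-r+1$. The code is *MDS* if equality holds at every sink.

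A *variable-rate family* is a set of codes of different rates with the same internal kernels. It is *nested* if the row spaces of its source matrices form a chain.

**Bounds valid for all large fields.** By repeatedly lowering the rate, Guang, Fu and Zhang [1, Theorems 6 and 7] construct a variable-rate MDS family of rates $1,\dots,\omega$ whenever
$$q>\max_{1\le r\le\omega}\sum_t|R_t(C_t-r)|. \tag{1}$$
Here $R_t(\beta)$ consists of the sets of $\beta$ edges whose min-cut to $t$ is $\beta$.

Guang and Yeung [4] replaced $R_t(\beta)$ by its subfamily $\mathscr A_t(\beta)$ of *primary* sets. A set is primary if, among its minimum cuts to $t$, it is itself the one closest to $t$. Their result is stated for one rate, but it extends to families by the greedy method of [3], so we regard that extension as known. The recent paper [7] cites it as the best general bound.

Neither bound is controlled by $C$ and $T$. On a path whose consecutive nodes are joined by $C$ parallel edges, both counts equal $\binom{|E|}{\beta}$ for $\beta<C$.

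**Special fields.** The rank-metric method of Silva and Kschischang [5], applied with nested Gabidulin codes, gives a family over $\mathbb F_{q_0^m}$ when $q_0\ge T$ and $m\ge C$. These fields have order at least $T^C$. The method does not apply to prime fields.

**Lower bounds.** Wei and Schwartz [6] and Zhou and Fu [7] give lower bounds for combination and Zosin–Khuller networks. I know of no earlier lower bound that is superpolynomial in $C$ and $T$.

**Coding points.** Langberg, Sprintson and Bruck [8] proved that $C^3T^2$ encoding nodes suffice for error-free multicast at rate $C$, and that $\Omega(C^2T)$ can be necessary. As I recall it, [9] claims an upper bound matching this lower bound. I have not been able to check that argument and do not use it. Later work [10] still quotes $O(C^3T^2)$.

## 2. New results

Put
$$\mu=\tfrac12C^2(C+1)(T-1),\qquad 
\nu_t(\beta)=\min\left\{|\mathscr A_t(\beta)|,\binom{C_t+\mu}{\beta}\right\},$$
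with $\nu_t(0)=1$. Note that $C+\mu\le C^3T$.

**Theorem 1 (main theorem).** *Let $1\le\omega_0\le\omega\le\min_tC_t$. A nested variable-rate MDS family of rates $\omega_0,\dots,\omega$ exists over every field with*
$$q>\max_{\omega_0\le r\le\omega}\sum_t\nu_t(C_t-r).$$
*In particular, if $d=C-\omega_0+1$ is the largest distance required, it exists whenever*
$$q>T\,(C^3T)^{d-1}.$$

This compares with earlier work as follows.

- The first threshold is never larger than (1) or the Guang–Yeung threshold. Unlike them, it is bounded independently of the network's size.
- For fixed $d$ it is polynomial in $C$ and $T$, whereas the rank-metric guarantee is $T^C$.
- For fixed $C$ it is $O(T^d)$. This improves the rank-metric exponent whenever $\omega_0\ge2$. For $\omega_0=1$ the exponents agree, and the rank-metric method has the better constant on the special fields where it applies.

The proof rests on a theorem about graphs. Say that a set $Z$ of $C$ vertices is *linked* to a set $S$ of $C$ vertices if there are $C$ vertex-disjoint paths from $S$ to $Z$. A *merge* is a vertex of in-degree two.

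**Theorem 2.** *Let $D$ be an acyclic digraph with no parallel arcs and all in-degrees at most two. Let $S$ be a set of $C$ vertices of in-degree zero, and let $Z_1,\dots,Z_T$ be linked to $S$. Suppose that deleting any one arc leaves some $Z_t$ unlinked. Then $D$ has at most $\mu$ merges.*

This reduces the $C^3T^2$ bound of [8] to $O(C^3T)$, which is optimal in $T$. A bound quadratic in $T$ would give only the exponent $2d-1$ in Theorem 1.

For $T\ge2$ put $N=\max\{2,\lfloor\sqrt T\rfloor\}$, so that $N\ge T^{1/3}$. The next bounds hold even for a single rate.

**Theorem 3.**

*(a) Let $T\ge2$, $b\ge2$ and $C\ge b^2$. There is a network with at most $T$ sinks, all of min-cut $C$, on which every MDS code of distance $b^2-b+1$ has $q\ge N^{b-1}/b$.*

*(b) Let $C\ge2n\ge2$. There is a network with $4n+1$ sinks, all of min-cut $C$, on which every MDS code of distance $2n$ over $\mathbb F_{p^k}$, with $p$ prime, has $k\ge n/(2(p-1))$.*

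By (a), two sinks can force $q\ge2^{\sqrt C-2}/\sqrt C$. By (b), when $T\ge2d+1$ and $6\le d\le C$, any threshold valid for all fields is at least $2^{(d-5)/4}$. So exponential dependence on $d$ in Theorem 1 is necessary. For the full range of rates and $2C+1\le T\le C^{O(1)}$, the best threshold lies between $2^{\Omega(C)}$ and $2^{O(C\log C)}$.

Say that a family has *defect at most $\kappa$* if each of its codes, of rate $r$ say, satisfies $d_t\ge\max\{1,\,C_t-r+1-\kappa\}$ at every sink.

**Theorem 4.** *Let $C,T\ge2$ and $0\le\kappa\le C-1$.*

*(a) If $q>(C^3T)^{C/(\kappa+1)}$, there is a nested variable-rate family of rates $1,\dots,\min_tC_t$ with defect at most $\kappa$.*

*(b) There is a network with at most $T$ sinks, all of min-cut $C$, on which every variable-rate family of rates $1,\dots,C$ with defect at most $\kappa$ has*
$$q\ge N^{\ell/56},\qquad \ell=\min\{\sqrt C,\ C/(\kappa+1)\}.$$

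*Hence, for $\sqrt C\le\kappa+1\le C\le T$, the worst-case minimum field size is $T^{\Theta(C/(\kappa+1))}$, with absolute implied constants.*

In particular, fields of size polynomial in $C$ and $T$ suffice for all networks if and only if the permitted defect is $\Omega(C)$.

## 3. Minimal linkages have few merges

We prove Theorem 2 by constructing a nonsingular triangular matrix, indexed by the merges, whose rank is at most $\mu$. The method is in the spirit of the representative-set arguments of [11] and their ordered version for acyclic graphs [12].

Give each arc $(x,y)$ an indeterminate weight $w(x,y)$, and work over the rational function field $\mathbb Q(w)$. Let $P(x,y)$ be the sum, over all paths from $x$ to $y$, of the product of the arc weights. In particular $P(x,x)=1$. Write $P[X,Y]$ for the corresponding submatrices.

Put $M_t=P[S,Z_t]$. By the Lindström–Gessel–Viennot lemma, $\det M_t$ is a signed sum over the systems of disjoint paths from $S$ to $Z_t$. Different systems give different squarefree monomials. Therefore
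$$\det M_t\text{ is a nonzero multilinear polynomial over every field.} \tag{2}$$

Define a column vector, a row vector and a scalar by
$$f(y)=P[S,y],\qquad h_t(x)=P[x,Z_t]\,M_t^{-1},\qquad H_t(x,y)=h_t(x)f(y).$$

**Lemma 5.** *If a set $X$ of at most $C$ vertices meets every path from $S\cup\{x\}$ to $Z_t\cup\{y\}$, then $H_t(x,y)=P(x,y)$.*

*Proof.* Split each path at its first vertex in $X$. This factors the matrix
$$\begin{pmatrix}M_t&P[S,y]\\ P[x,Z_t]&P(x,y)\end{pmatrix}$$
through a space of dimension $|X|\le C$. So its determinant, which equals $\det M_t\cdot(P(x,y)-H_t(x,y))$, is zero. ∎

**Lemma 6.** *Let $u$ be a merge with in-neighbours $a$ and $a'$. Suppose that deleting $(a,u)$ leaves $Z_t$ unlinked. Then there is a vertex set $A$, with $a\in A$ and $u,a'\notin A$, such that:*

*(i) $H_t(u,y)=P(u,y)$ for all $y\notin A$;*

*(ii) $H_t(x,y)=P(x,y)$ whenever $x\in A$ and either $y\notin A$ or $y=a$.*

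*Proof.* By Menger's theorem, some set $X$ of at most $C-1$ vertices meets all paths from $S$ to $Z_t$ in $D-(a,u)$. Let $A$ be the set of vertices reachable from $S\setminus X$ in $D-(a,u)-X$. Then $S\subseteq A\cup X$ and $A\cap Z_t=\emptyset$.

In $D$, some path from $S$ to $Z_t$ avoids $X$, and it must use $(a,u)$. Its initial segment shows that $a\in A$. Its final segment shows that $u\notin A\cup X$. Also $a'\notin A$, since otherwise the arc $(a',u)$ would put $u$ in $A$.

Every path that starts in $A\cup X$ and ends outside $A$ either meets $X$ or uses $(a,u)$. Now Lemma 5 gives (i) with the set $X\cup\{u\}$, and (ii) with the set $X\cup\{a\}$. ∎

**Proof of Theorem 2.** Let $u$ be a merge with in-neighbours $a$ and $a'$. By minimality, choose $t$ and $t'$ such that deleting $(a,u)$ unlinks $Z_t$ and deleting $(a',u)$ unlinks $Z_{t'}$. Let $A$ and $A'$ be the corresponding sets from Lemma 6. Thus $u,a'\notin A$ and $u,a\notin A'$. All these choices depend only on $u$. For every merge $v$ define
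$$\Psi(u,v)=H_t(u,v)\;H_{t'}(u,v)\;\bigl(H_t(v,a)-H_{t'}(v,a)\bigr).$$

*The diagonal is nonzero.* By (i) and acyclicity,
$$H_t(u,u)=H_{t'}(u,u)=1,\qquad H_t(u,a')=H_{t'}(u,a)=0.$$
Multiply the identity $f(u)=w(a,u)f(a)+w(a',u)f(a')$ by $h_t(u)$. This gives $H_t(u,a)=1/w(a,u)$. Hence $\Psi(u,u)=1/w(a,u)\ne0$.

*The matrix is triangular.* Let $v$ precede $u$ in a fixed topological order, so that $P(u,v)=0$.

- If $v\notin A$, the first factor vanishes by (i).
- If $v\notin A'$, the second factor vanishes by (i).
- If $v\in A\cap A'$, then (ii) gives $H_t(v,a)=P(v,a)$. Since $a\notin A'$, it also gives $H_{t'}(v,a)=P(v,a)$. So the third factor vanishes.

Thus the rank of $\Psi$ equals the number of merges.

*The rank is at most $\mu$.* Fix $u$ and regard $\Psi(u,v)$ as a function of $v$. The product of the first two factors is a quadratic form in the $C$ coordinates of $f(v)$. The third factor is a linear form in the $C(T-1)$ coordinates of the vectors $h_\tau(v)-h_1(v)$, $2\le\tau\le T$. So all rows of $\Psi$ lie in the span of
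$$\binom{C+1}{2}\,C(T-1)=\mu$$
fixed functions of $v$. ∎

## 4. The upper bounds

**Proposition 7.** *Let $q>T$. There are internal kernels over $\mathbb F_q$, a source matrix $B$ with $C$ rows, and sets $Z'_t\subseteq\mathrm{In}(t)$ of size $C_t$, such that:*

*(i) the columns of $BF_t$ indexed by $Z'_t$ form a matrix $L_t$ of rank $C_t$;*

*(ii) for each $t$, every error vector, restricted to $Z'_t$, is a multiple of one of $C_t+\mu$ fixed vectors;*

*(iii) at most $\mu$ edges leaving internal nodes combine two or more incoming symbols.*

*Proof.* Add $C-C_t$ temporary edges from $s$ to each sink $t$. Together with $C_t$ edge-disjoint paths of the original network, they form $C$ edge-disjoint paths to $t$. Let $Z_t$ be the set of last edges of these paths, and let $Z'_t$ consist of its original edges.

Form a digraph with one vertex for each edge and a set $S$ of $C$ new vertices. Join each vertex of $S$ to each edge leaving $s$. Join $e'$ to $e$ whenever $\mathrm{head}(e')=\mathrm{tail}(e)$. If a vertex $e$ has in-degree greater than two, replace its incoming arcs by a binary tree directed towards $e$, with new internal vertices. Every $Z_t$ is linked to $S$.

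Delete arcs for as long as every $Z_t$ stays linked, and then delete isolated vertices. By Theorem 2, the resulting digraph $D$ has at most $\mu$ merges. Every arc of $D$ lies on a path from $S$, so the vertices of in-degree zero are exactly those of $S$.

By (2), $\prod_t\det M_t$ is nonzero and has degree at most $T<q$ in each variable. So we may choose arc weights in $\mathbb F_q$ that make every $M_t$ invertible. Define the coefficient from $e'$ to $e$ as the product of the weights on the route that replaced the arc $(e',e)$, with deleted arcs counting as zero. Define $B$ in the same way from the arcs leaving $S$. This proves (i). Each edge that combines two symbols has a merge in its own tree, which proves (iii).

For (ii), note that the error vector of $e$ on $Z_t$ is $P[e,Z_t]$. Let $D_t$ be the subgraph induced by the vertices that can reach $Z_t$. Outside $D_t$ the vector $P[v,Z_t]$ is zero. The graph $D_t$ has exactly $C$ vertices of in-degree zero, namely $S$, and exactly $C$ of out-degree zero, namely $Z_t$. Counting its arcs by heads and by tails gives
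$$\sum_{v\in D_t\setminus Z_t}\bigl(\mathrm{outdeg}_{D_t}(v)-1\bigr)=\#\{\text{merges in }D_t\}\le\mu .$$
So at most $\mu$ vertices of $D_t$ have out-degree two or more.

If $v$ has a single out-neighbour $v'$ in $D_t$, then $P[v,Z_t]$ is a multiple of $P[v',Z_t]$. Hence every error vector is a multiple of the vector of a branching vertex or of a vertex of $Z_t$. The vectors of the temporary edges vanish on $Z'_t$, which leaves at most $C_t+\mu$ vectors. Finally, discard the temporary edges. ∎

The source matrices are now chosen greedily, as in [3].

**Lemma 8.** *Use the kernels of Proposition 7. For each $t$, let $\beta_t(1)\ge\dots\ge\beta_t(\omega)\ge0$ be integers with $\beta_t(j)\le C_t-j$. Suppose that*
$$\sum_t\nu_t(\beta_t(j))\;q^{-(C_t-j+1-\beta_t(j))}<1\qquad(1\le j\le\omega). \tag{3}$$
*Then there is a nested family of rates $1,\dots,\omega$ whose rate-$j$ code has $d_t>\beta_t(j)$ for all $t$.*

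*Proof.* Restrict all received words at $t$ to $Z'_t$, which cannot increase weights. We claim that the words of weight at most $\beta$ are covered by $\nu_t(\beta)$ subspaces of dimension at most $\beta$.

Proposition 7(ii) gives such a cover with $\binom{C_t+\mu}{\beta}$ subspaces. For the other count we follow [4]. Given a set $\rho$ of at most $\beta$ edges, add edges of $\mathrm{In}(t)$ until its min-cut to $t$ is $\beta$. The minimum cut $\eta$ closest to $t$ then belongs to $\mathscr A_t(\beta)$. Splitting paths at their first edge in $\eta$ shows that the error vectors of $\rho$ lie in the span of those of $\eta$. This proves the claim.

Choose $v_1,\dots,v_\omega\in\mathbb F_q^C$ in turn so that
$$v_jL_t\notin\langle v_1L_t,\dots,v_{j-1}L_t\rangle+W$$
for every $t$ and every subspace $W$ in the cover for $\beta_t(j)$. The map $v\mapsto vL_t$ is onto $\mathbb F_q^{C_t}$, so each condition excludes at most a fraction $q^{-(C_t-j+1-\beta_t(j))}$ of the vectors. By (3), a choice exists.

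Give the rate-$j$ code the source rows $v_1B,\dots,v_jB$. If the last nonzero coordinate of a message is the $i$-th, its received word has weight greater than $\beta_t(i)\ge\beta_t(j)$. ∎

**Proof of Theorem 1.** The hypothesis implies $q>T$. Take $\beta_t(j)=C_t-\max\{j,\omega_0\}$. Every power of $q$ in (3) is at most $1/q$, so (3) holds. For $j\ge\omega_0$ we obtain $d_t\ge C_t-j+1$, and the Singleton bound gives equality. The last assertion follows from $\nu_t(C_t-r)\le(C^3T)^{d-1}$. ∎

**Proof of Theorem 4(a).** Put $K=C^3T$, so that $q>K\ge T$ and $q^{\kappa+1}>K^C$. Take $\beta_t(j)=\max\{0,C_t-j-\kappa\}$. If $\beta_t(j)=0$, the term for $t$ in (3) is at most $1/q<1/K$. Otherwise it is at most $K^{C-1}/q^{\kappa+1}<1/K$. So the sum is less than $T/K\le1$. ∎

**Remark.** Theorem 6 of [1] starts from an arbitrary MDS code, and in that form no bound in terms of $C$ and $T$ is possible. On a long path with doubled edges, one can choose invertible kernels so that every direction in $\mathbb F_q^2$ is an error vector. These kernels carry an MDS code of rate 2 but none of rate 1. So the kernels must be chosen, as in Proposition 7.

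## 5. The lower bounds

### 5.1 Networks from circuits

Let $D$ be an acyclic digraph, and call its vertices of in-degree zero *inputs*. Suppose each sink $t$ *reads* a set $Y_t$ of at most $C$ vertices. Build a network with the following edges:

- an edge $(v^-,v^+)$ for each vertex $v$, where $v^-=s$ if $v$ is an input;
- an edge $(u^+,v^-)$ for each arc $(u,v)$;
- an edge $(v^+,t)$ for each $v\in Y_t$;
- $C-|Y_t|$ *padding* edges from $s$ to $t$.

Any internal kernels induce weights on the arcs of $D$. The symbol at $v$, meaning the symbol on $(v^-,v^+)$, is then a linear form in the inputs. An error on this edge is added to the symbol at $v$ and propagates through $D$.

Every sink has in-degree $C$. Since transfer rank is at most min-cut, we have $C_t=C$ provided the forms read by $t$ are independent over $\mathbb Q$ when all weights are 1. We check this in each construction. We also use the following property of the internal kernels.

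> **(R)** Every $F_t$ has rank $C$.

Under (R), the forms read by each sink are linearly independent, and each reaches the sink with a nonzero coefficient.

Property (R) holds if the kernels carry a regular code of rate $C$. It also holds if they carry an MDS code of any rate $r$. To see this, let $\rho$ rows of $F_t$ form a basis of its row space. Some nonzero codeword has $r-1$ zero coordinates in this basis. Hence $C-r+1=d_t\le\rho-r+1$, and so $\rho=C$.

Each construction has a *main sink*. We write $\Phi\subseteq\mathbb F_q^C$ for the space of codewords received there, and $\mathrm{wt}$ for its weight function. The unit vectors $\mathbf e_i$ are error vectors, so $\mathrm{wt}$ is at most the Hamming weight. Multiplying vertex symbols or received coordinates by nonzero constants does not affect distances, and we do so freely.

### 5.2 A block with many error directions

A *block of size $b\ge2$* consists of:

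- a spine $z_0\to z_1\to\dots\to z_{(b-1)(N-1)}$;
- rails $x_{j,1}\to\dots\to x_{j,N}$ for $1\le j\le b-1$;
- arcs $x_{j,i}\to z(j,i)$ for $1\le j\le b-1$ and $1\le i\le N-1$.

Here $z(j,i)=z_{(j-1)(N-1)+i}$ for $0\le i\le N-1$. The inputs are $x_0:=z_0$ and $x_j:=x_{j,1}$.

Take $g$ disjoint blocks, where $gb\le C$. In each block the main sink reads the end of the spine, as coordinate $0$, and the end of rail $j$, as coordinate $j$.

Add one auxiliary sink for each parity and each pair $0\le i<i'\le N-1$. In every block it reads $z(j,i)$ and $z(j,i')$ for all $j$ of that parity, which is at most $b$ vertices per block. This gives $1+N(N-1)\le N^2$ sinks in all. When $N=2$, use instead a single auxiliary sink that reads every spine vertex. In either case there are at most $T$ sinks.

We check independence with unit weights. The forms read by the main sink are triangular in the inputs, as are those read by the single auxiliary sink when $N=2$. For the other sinks, $z(j,i)=z(j,0)+i\,x_j$, so the pair read for $j$ spans $\langle z(j,0),x_j\rangle$. The last inputs occurring in these two forms are $x_{j-1}$ and $x_j$. These inputs are all distinct as $j$ ranges over one parity class. So every min-cut is $C$.

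**Lemma 9.** *Assume (R). After rescaling, each block has sets $\Gamma_1,\dots,\Gamma_{b-1}\subseteq\mathbb F_q$, each of size $N$ and containing $0$, such that $\mathbf e_j+\gamma\,\mathbf e_0$ is an error vector at the main sink for every $\gamma\in\Gamma_j$.*

*Proof.* The main sink reads $b$ independent forms in the $b$ inputs of the block. So all spine and rail arcs have nonzero weight, and we rescale these weights to 1. Then $z(j,i)=z(j,0)+\alpha_{j,i}x_j$, where $\alpha_{j,i}$ is the sum of the weights of the first $i$ arcs from rail $j$ to the spine.

By (R) at the auxiliary sinks, $\alpha_{j,0},\dots,\alpha_{j,N-1}$ are distinct. For $0\le i\le N-1$, a unit error at $x_{j,i+1}$ has error vector $\mathbf e_j+(\alpha_{j,N-1}-\alpha_{j,i})\mathbf e_0$. ∎

Call a block *cheap* for a word $y$ if the coordinates of $y$ in that block satisfy $y_0=\sum_{j\ge1}\gamma_jy_j$ for some $\gamma_j\in\Gamma_j$. That part of $y$ then equals $\sum_{j\ge1}y_j(\mathbf e_j+\gamma_j\mathbf e_0)$, a combination of only $b-1$ error vectors. Therefore
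$$\mathrm{wt}(y)\le C-\#\{\text{blocks cheap for }y\}. \tag{4}$$

The next lemma adapts the second-moment argument of Gopi, Guruswami and Yekhanin for maximally recoverable codes [13].

**Lemma 10.** *Let $V\subseteq\mathbb F_q^C$ be a subspace whose projection to a given block has dimension $\rho\ge1$. For $y$ uniform in $V\setminus\{0\}$, the block fails to be cheap with probability at most $q/N^{\rho-1}$.*

*Proof.* If $y_0$ vanishes on $V$, the block is always cheap, with all $\gamma_j=0$. Otherwise choose a set $J$ of $\rho-1$ rails such that $y_0$ and the $y_j$, $j\in J$, are independent functionals on $V$.

The $M=N^{\rho-1}$ functionals $y_0-\sum_{j\in J}\gamma_jy_j$, with $\gamma_j\in\Gamma_j$, are nonzero and pairwise linearly independent. For $y$ uniform in $V$, the number of them that vanish has mean $M/q$ and variance $(M/q)(1-1/q)$. By Chebyshev's inequality, none vanishes with probability at most $(q-1)/M$. Conditioning on $y\ne0$ multiplies this by at most $q/(q-1)$. ∎

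**Proof of Theorem 3(a).** Use $g=b$ blocks. An MDS code of distance $b^2-b+1$ has rate $C-b^2+b$ and satisfies (R). The subspace $V\subseteq\Phi$ of words vanishing on the $C-b^2$ padding coordinates has dimension at least $b$.

A nonzero word of $V$ cannot vanish on a block, since its weight would then be at most $b^2-b$. So $V$ projects to each block with dimension $b$. For the same reason, no nonzero word of $V$ has all $b$ blocks cheap. Lemma 10 and the union bound give $1\le bq/N^{b-1}$. ∎

**Proof of Theorem 4(b).** The family contains a regular code of rate $C$, so (R) holds. If $\ell<56$, use one block of size 2. Lemma 9 then gives $q\ge N\ge N^{\ell/56}$.

Now let $\ell\ge56$, and put
$$b=\lfloor\ell/7\rfloor,\qquad m=\lceil2(\kappa+1)/b\rceil,\qquad h=mb .$$
Then $b\ge8$, $b\ge\ell/8$ and $2(\kappa+1)\le h\le2(\kappa+1)+b$. Use $3h$ blocks of size $b$. They fit because
$$3hb\le6(\kappa+1)b+3b^2\le\tfrac67C+\tfrac3{49}C<C.$$

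Consider the code of rate $r=h-\kappa\ge h/2$. Its distance is at least $C-h+1$, so $\Phi$ projects injectively to the $h$ coordinates of any $m$ blocks. Since $r\ge mb/2$, fewer than $m$ blocks have a projection of dimension less than $b/2$. Thus at least $2h$ blocks have a projection of dimension at least $b/2$.

Suppose $q\le\frac12N^{b/2-1}$. By Lemma 10, each of these blocks is cheap with probability at least $1/2$. So some nonzero $y\in\Phi$ has at least $h$ cheap blocks. By (4), $\mathrm{wt}(y)\le C-h$, a contradiction. Hence
$$q>\tfrac12N^{b/2-1}\ge N^{b/2-2}\ge N^{b/4}\ge N^{\ell/32}. \qquad ∎$$

### 5.3 An exponential bound in fixed characteristic

**Proof of Theorem 3(b).** Properly colour the edges of $K_{n,n}$ with colours $1,\dots,n$. For each of its $2n$ vertices $i$, take a path $z_{i,0}\to\dots\to z_{i,n}$. For each edge $ij$ of colour $c$, add an input $x_{ij}$ with arcs to $z_{i,c}$ and $z_{j,c}$. The main sink reads all the $z_{i,n}$.

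For each side of $K_{n,n}$ and each colour $c$, add two sinks:

- the first reads $z_{i,c-1}$ and $z_{i,c}$ for all $i$ on that side;
- the second reads $x_{ij}$ and $z_{i,c}$ for all $i$ on that side, where $ij$ is the edge of colour $c$ at $i$.

There are $4n+1$ sinks. With unit weights, each of these two lists spans the same space as the forms $z_{i,c-1}$ and $x_{ij}$. Those forms are independent, because each $z_{i,c-1}$ contains its own input $z_{i,0}$ and the $x_{ij}$ are distinct inputs. The forms read by the main sink are independent for the same reason. So every min-cut is $C$.

Take an MDS code of distance $2n$, and hence of rate $C-2n+1$, over $\mathbb F_{p^k}$. By (R) at the auxiliary sinks, both arcs entering each $z_{i,c}$, $c\ge1$, have nonzero weight. So the error vector of $x_{ij}$ at the main sink has support exactly $\{i,j\}$.

Some nonzero $y\in\Phi$ vanishes on the $C-2n$ padding coordinates, and we regard it as a vector of length $2n$. It has weight $2n$, so all its coordinates are nonzero. Rescale so that $y=(1,\dots,1)$. The error vector of $x_{ij}$ is now proportional to
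$$\gamma_{ij}\mathbf e_i-\mathbf e_j,\qquad\text{where }\gamma_{ij}\gamma_{ji}=1 .$$

Call an edge $ij$ *good at $i$* if some set $J$ of neighbours of $i$ contains $j$ and satisfies $\sum_{l\in J}\gamma_{il}=0$. Any sequence of $k(p-1)+1$ elements of $\mathbb F_{p^k}$ has a nonempty zero-sum subsequence [14]. For $p=2$ this is just linear dependence over $\mathbb F_2$. Hence at most $k(p-1)$ edges at each vertex fail to be good there.

Suppose $n>2k(p-1)$. Then $n^2>2nk(p-1)$, so some edge $ij$ is good at both ends. Let $J\ni j$ and $I\ni i$ be the witnessing sets of neighbours of $i$ and of $j$. They lie on opposite sides, so they are disjoint. Define
$$\lambda_l=\begin{cases}\gamma_{il}&l\in J,\\ \gamma_{ij}\gamma_{jl}&l\in I,\\ 0&\text{otherwise.}\end{cases}$$
Then $\lambda_i=1$ and $\lambda_j=\gamma_{ij}$. The two zero sums give $\lambda\cdot y=0$.

The edges $il$ for $l\in J$ and $jl$ for $l\in I$ form a spanning tree of $I\cup J$. Their error vectors are linearly independent, as one sees by removing leaves. By the definition of $\lambda$, each lies in $\lambda^\perp$. Together with the unit vectors outside $I\cup J$, they are $2n-1$ independent error vectors, and so they span the hyperplane $\lambda^\perp$. Since $y\in\lambda^\perp$, we get $\mathrm{wt}(y)\le2n-1$, a contradiction. Hence $k\ge n/(2(p-1))$. ∎

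## 6. What remains open

For exact MDS families with $C$ fixed and $T$ large, Theorems 1 and 3(a) place the exponent of $T$ between $\Omega(\sqrt d)$ and $d$. I have not closed this gap. I also do not know whether the bound $2^{\Omega(d)}$ holds over prime fields.
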